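\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[safe]{tipa}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{axiom}{Axiom}

\newcommand{\shape}{\mathord{\text{\normalfont\textesh}}}
\newcommand{\sk}{\operatorname{\mathsf{sk}_0}}
\newcommand{\csk}{\operatorname{\mathsf{csk}_0}}
\newcommand{\re}{\operatorname{\mathsf{re}}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\im}{\operatorname{\mathsf{im}}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Cech}{\check{\mathsf{C}}}
\newcommand{\Nv}{\mathsf{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Type}{\mathbf{Type}}
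\newcommand{\Prop}{\mathbf{Prop}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\md}{\mathord{\bigcirc}}
\newcommand{\df}{:\equiv}

\title{Nerves Beyond Good Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In their type theory with commuting focuses, Myers and Riley prove a synthetic nerve theorem: the shape of a type with a good cover is the realization of the nerve of that cover. Besides the axioms of simplicial and of real cohesion, their proof needs an axiom relating the two, which says that the focuses are orthogonal and that shape is computed pointwise.

We remove this axiom, and we replace goodness by a condition that is necessary as well as sufficient. The nerve theorem holds for a cover and all its subfamilies if and only if every finite subfamily with a common point has a union of contractible shape. The same equivalence holds relative to truncation and other modalities, and this gives optimal connectivity estimates. We also extend the nerve theorem from covers by subtypes to separated atlases, so that it applies to stacks which have no good cover. Along the way, we show that orthogonality is a theorem for the Dedekind reals and that connected components are always computed pointwise. No form of excluded middle, choice, or Whitehead's principle is added to the axioms of the two focuses.
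\end{abstract}

\tableofcontents

\section{Introduction}

A space is often given to us in pieces. When the pieces and their overlaps have no homotopy of their own, the homotopy type of the space is determined by the record of which pieces meet. This record is a simplicial set, the \emph{nerve} of the cover. The nerve theorem therefore compares two ways in which points can hang together: continuously, as in a manifold, and combinatorially, as in a simplicial set.

Homotopy type theory can speak about either of these by means of modalities. In \emph{Brouwer's Fixed-Point Theorem in Real-Cohesive Homotopy Type Theory} \cite{Sh}, Shulman gives a type theory with modalities $\shape \dashv \flat \dashv \sharp$, in which the \emph{shape} $\shape M$ is the homotopy type of a space $M$. In \emph{Commuting Cohesions} \cite{MR}, Myers and Riley allow several such systems, or \emph{focuses}, to act on the same types. They describe a simplicial focus $\re \dashv \sk \dashv \csk$, use it to define the nerve $\Nv(U)$ of a cover $U$ of $M$, and prove that
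\[
  \shape M \simeq \re \Nv(U)
\]
when $U$ is \emph{good}, meaning that its inhabited finite intersections have contractible shape \cite[Theorem 6.1.5]{MR}. In this paper, we strengthen that theorem in three ways.

First, we prove it from fewer axioms. The proof in \cite{MR} rests on Axiom 6 of that paper, which asserts that $\Rb$ is $0$-skeletal, that $\Delta[1]$ is discrete, and that the $n$-simplices of $\shape X$ are the shape of the $n$-simplices of $X$. We assume no part of this axiom, for either the continuous or the smooth reals.

Second, we find the exact hypothesis on the cover. Every crisp cover has a comparison map $\nu : \shape M \to \re \Nv(U)$. Let $\md$ be the identity modality, a truncation, or the nullification at any crisp type which is discrete for both focuses. Our main result, Theorem~\ref{thm:main}, says that the following are equivalent.
\begin{enumerate}
\item Whenever $U_{i_0},\dots,U_{i_n}$ have a common point, $\shape(U_{i_0}\cup\dots\cup U_{i_n})$ is $\md$-connected.
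\item Whenever $U_{i_0},\dots,U_{i_n}$ have a common point, the $n$-fold suspension $\Sigma^n\shape(U_{i_0}\cap\dots\cap U_{i_n})$ is $\md$-connected.
\item The comparison map of $U$ is $\md$-connected, and so is that of every crisp subfamily of $U$, regarded as a cover of its own union.
\end{enumerate}
A good cover satisfies (2) for the identity modality, whose connected maps are the equivalences, and so we recover the theorem of Myers and Riley. Example~\ref{ex:cones} gives a cover which satisfies these conditions and is not good.

Third, we allow pieces which are not subtypes. This matters for stacks, because a subtype retains all the automorphisms of its points: the delooping $\B G$ of a nontrivial discrete group has no good cover. In Theorem~\ref{thm:atlas} we prove a nerve theorem for \emph{separated atlases} $V \to M$, where the $n$-simplices of the nerve are the components of the $(n+1)$-fold fiber power of $V$.

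\paragraph{Outline of the present paper.} We fix our axioms in \S\ref{sec:setting}, where we also compare our results with classical nerve theorems. In \S\ref{sec:simplices} we use projectivity to classify the crisp maps between simplices, and deduce that a suitable family over a simplex is obtained from its restriction to the boundary by a single pushout. In \S\ref{sec:relating} we prove that $\Delta[1]$ is discrete and that components are computed pointwise. In \S\ref{sec:gluing} we prove a general comparison theorem. Its proof works over one simplex at a time, where only finite colimits occur, and this is why we can do without the pointwise axiom. We apply it to covers and atlases in \S\ref{sec:nerves}.

\section{The Simplicial and Real Focuses}\label{sec:setting}

We work in the type theory of \cite[\S 2]{MR} with two basic focuses, one simplicial and one real. The unqualified word \emph{crisp} will mean crisp for both. We write $(x : A)\times B(x)$ and $(x : A)\to B(x)$ for pair and function types, $A * B$ for the join, and $[n]$ for $\{0,\dots,n\}$. Disjunction, existence and inhabitation are truncated, and subsets of $[n]$ are decidable. We use the basic theory of modalities \cite{RSS} and of pushouts and joins \cite{HoTT,Rij}.

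Our only axioms are those which \cite{MR} imposes on each focus separately.

\begin{axiom}[{Simplicial Cohesion, \cite[Axiom 3]{MR}}]\label{ax:simp}
There is a totally ordered set $\Delta[1]$ with least element $0$ and greatest element $1 \neq 0$. Writing $\Delta[n]$ for the set of chains $x_1\le\dots\le x_n$ in $\Delta[1]$:
\begin{enumerate}
\item[(a)] A simplicially crisp type is $\sk$-modal exactly when it is $\Delta[1]$-null.
\item[(b)] The $\Delta[n]$ detect simplicial continuity. (We use this only through (F4) below.)
\item[(c)] Every $i : \Delta[1]$ satisfies $\csk(i = 0 \vee i = 1)$.
\item[(d)] The $\Delta[n]$ are projective: a simplicially crisp family of inhabited types over $\Delta[n]$ merely has a simplicially crisp section.
\end{enumerate}
\end{axiom}

\begin{axiom}[Real Cohesion]\label{ax:real}
There is an abelian group $\Rb$, given in the empty context, such that a type which is crisp for the real focus is $\flat$-modal exactly when it is $\Rb$-null.
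\end{axiom}

Axiom~\ref{ax:real} follows from either of Axioms 1 and 2 of \cite{MR}, with $\Rb$ the Dedekind reals or the smooth reals respectively.

The modalities $\re$ and $\shape$ are the nullifications at $\Delta[1]$ and at $\Rb$. Whether or not a type is crisp, we call it \emph{$0$-skeletal} if it is $\Delta[1]$-null, \emph{discrete} if it is $\Rb$-null, and \emph{bare} if it is both. Each class is closed under pair types, identity types, arbitrary products, and retracts. Since $\Delta[1]$ and $\Rb$ are pointed, each class contains all propositions and so is closed under subtypes.

For $x : \Delta[n]$ we put $x_0 \df 0$ and $x_{n+1}\df 1$. For $j : [n]$, the \emph{vertex} $v_j$ is the point with $x_i = 0$ for $i\le j$ and $x_i = 1$ for $i > j$. A \emph{simplex} of a simplicially crisp type $X$ is a simplicially crisp map $\sigma : \Delta[n]\to X$. By $\sk$-induction, to quantify over simplices is to quantify over the types $X_n \df \sk(\Delta[n]\to X)$. For a map $c : V \to M$, the \emph{\v{C}ech complex} and the fiber powers are
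\[
  \Cech(c) \df (m : M)\times \csk \fib_c(m), \qquad V^{(n)} \df (m : M)\times \fib_c(m)^{n+1}.
\]

We will import the following facts. None of them depends on Axiom 6 of \cite{MR}.
\begin{enumerate}
\item[(F1)] \cite[\S\S 3, 6]{Sh}, \cite[Theorem 3.0.1]{MR}. The modality $\sharp$ is lex. On types which are crisp for the real focus: $\flat$ preserves finite limits; $\flat A\to\flat\sharp A$ is an equivalence; the $\flat$-modal types include $\emptyset$, $[n]$ and $\Nb$ and are closed under truncations and under pushouts of similarly crisp spans; and $\flat(A\to\flat B)\to\flat(A\to B)$ is an equivalence if $A$ is $\flat$-modal. The same holds for $\sk$ and $\csk$ on simplicially crisp types.
\item[(F2)] \cite[Proposition 5.0.3, Lemma 5.1.1]{MR}. For crisp $A$, we have $\flat\sk A\simeq\sk\flat A$ naturally. If $A$ is discrete then so are $\sk A$ and $\re A$, and if $A$ is $0$-skeletal then so is $\shape A$.
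\item[(F3)] \cite[Lemma 4.2.1, Theorem 4.2.3]{MR}. The order $\Delta[1]$ is a lattice, and $\Delta[n]$ is $\re$-connected.
\item[(F4)] \cite[Lemmas 4.2.6--4.2.8]{MR}. Let $f : X\to Y$ be simplicially crisp. If every $f_n : X_n\to Y_n$ is an equivalence, then so is $f$. We have $(\im f)_n\simeq\im f_n$, and for each simplex $\sigma$ of $Y$,
\[ \fib_{f_n}(\sigma^{\sk})\simeq\sk\big((t:\Delta[n])\to\fib_f(\sigma t)\big). \]
\item[(F5)] \cite[Proposition 4.2.13, Theorem 4.2.14]{MR}. For a simplicially crisp map $c : V\to M$ of $0$-skeletal types, restriction to vertices gives $\Cech(c)_n\simeq V^{(n)}$. In particular, $(\csk V)_n\simeq V^{[n]}$. For any inhabited type $A$, the type $\csk A$ is $\re$-connected.
\end{enumerate}

We will use a few principles without further comment. A variable of a simplicially crisp $0$-skeletal type may be assumed simplicially crisp, and a variable of a crisp bare type may be assumed crisp. This applies to natural numbers and to proofs of suitably crisp propositions. When the goal is $\csk$-modal, all variables may be assumed simplicially crisp. Finally, a family of $\csk$-modal propositions holds on all of $\Delta[n]$ once it holds at the vertices, by Axiom~\ref{ax:simp}(c) applied to each coordinate.

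\paragraph{Related Nerve Theorems.} The only earlier nerve theorem in cohesive type theory that we know of is that of \cite{MR}, whose definitions of the \v{C}ech complex and the nerve we keep.

For topological spaces much more is known. Bj\"orner \cite{Bj} weakened contractibility of the intersections to a range of connectivity conditions. Ramras \cite{Ra} extended this to open covers, and to the multinerve of Colin de Verdi\`ere, Ginot and Goaoc \cite{CGG}, using a connectivity estimate for realizations due to Ebert and Randal-Williams \cite[Lemma 2.4]{ERW}. The internal forms of their connectivity theorems are the special cases of Theorems~\ref{thm:main} and~\ref{thm:atlas} recorded in Corollaries~\ref{cor:bjorner} and~\ref{cor:atlas}. Hypotheses on unions appear in the work of Meunier and Montejano \cite{MM}, who obtain inequalities of Betti numbers for finite covers. Our Lemma~\ref{lem:union} is a homotopical version of a Mayer--Vietoris induction that they also use. Simplicial models for orbifolds were studied by Moerdijk and Pronk \cite{MP}.

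Several of our methods have classical sources too. Comparing a space with its nerve through the \v{C}ech complex goes back to Segal \cite{Se}, and testing a map over each simplex is the idea of Quillen's Theorem A \cite{Qu}. The use of nullifications in place of numerical connectivity follows Dror Farjoun \cite{DF}. The classical proofs do not transfer directly, since they build a realization from a coherent diagram of its levels, while here $\re$ is given only as a nullification.

\section{Testing on Simplices}\label{sec:simplices}

In this section we use only the simplicial focus. We will see that projectivity determines the crisp maps between simplices, and we will use this to describe families of types over a simplex.

\subsection{Maps Between Simplices}

We begin by putting (F4) in the form in which we will use it.

\begin{lem}\label{lem:test}
Let $Y$ and $Q, Q' : Y\to\Type$ be simplicially crisp.
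\begin{enumerate}
\item If $(t:\Delta[n])\to Q(\sigma t)$ is contractible for every simplex $\sigma$ of $Y$, then every $Q(y)$ is contractible. In particular, a simplicially crisp predicate which holds along every simplex holds everywhere.
\item A simplicially crisp family of maps $\varphi_y : Q(y)\to Q'(y)$ which induces an equivalence on sections along every simplex is a family of equivalences.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $f : (y : Y)\times Q(y)\to Y$ be the projection. By (F4), every $f_n$ has contractible fibers, and so $f$ is an equivalence. For (2), apply (1) to the family $(y,b)\mapsto\fib_{\varphi_y}(b)$ over $(y : Y)\times Q'(y)$. A simplex of this base is a simplex $\sigma$ of $Y$ with a simplicially crisp section $s$ of $Q'\circ\sigma$. The type $(t:\Delta[n])\to\fib_{\varphi_{\sigma t}}(st)$ is the fiber over $s$ of the induced map on sections, and so is contractible.
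\end{proof}

\begin{lem}\label{lem:prime}
Let $P,Q:\Delta[n]\to\Prop$ be simplicially crisp, and suppose that $P(t)\vee Q(t)$ for all $t$. Then $P$ holds everywhere or $Q$ holds everywhere.
\end{lem}
\begin{proof}
By projectivity, there merely is a section of $t\mapsto P(t)+Q(t)$. The resulting map $\Delta[n]\to[1]$ is constant, because $\Delta[n]$ is $\re$-connected and $[1]$ is $0$-skeletal.
\end{proof}

In the simplicial type theory of Gratzer, Weinberger and Buchholtz \cite{GWB}, maps into the interval are described by means of a duality axiom. For crisp maps, we can prove such a description from Axiom~\ref{ax:simp}.

\begin{thm}\label{thm:coord}
Every simplicially crisp $f:\Delta[n]\to\Delta[1]$ is a coordinate $x\mapsto x_j$ for a unique $0\le j\le n+1$. In particular, $f$ is determined by its values at the vertices, and $f(v_n)\le f(v_0)$.
\end{thm}
\begin{proof}
Fix $j : [n]$, and let $s:\Delta[n+1]\to\Delta[n]$ delete the coordinate $y_{j+1}$. By totality and Lemma~\ref{lem:prime}, either $f(sy)\le y_{j+1}$ for all $y$, or $y_{j+1}\le f(sy)$ for all $y$. Each $x:\Delta[n]$ has a preimage under $s$ with $y_{j+1}=x_j$, and another with $y_{j+1}=x_{j+1}$. Therefore, as functions on $\Delta[n]$,
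\[ f\le x_j \quad\text{or}\quad x_{j+1}\le f. \]
So $x_j\le f$ implies that $f=x_j$ or $x_{j+1}\le f$. Starting from $x_0\le f$, we either find $j\le n$ with $f=x_j$, or arrive at $x_{n+1}\le f$, in which case $f=x_{n+1}$. For $j<j'$, the coordinates $x_j$ and $x_{j'}$ differ at $v_j$. Finally, every coordinate satisfies the stated inequality.
\end{proof}

For $S\subseteq[n]$, define the \emph{face}
\[ \Delta[S]\df\{x:\Delta[n]\mid x_i=x_{i+1}\text{ for all } i \in [n]\setminus S\}. \]
Then $\Delta[S]\cap\Delta[T]=\Delta[S\cap T]$, and $\Delta[\emptyset]$ is empty because $0\ne1$. For nonempty $S$, dropping repeated coordinates gives a crisp equivalence $\Delta[S]\simeq\Delta[|S|-1]$. The \emph{boundary} $\partial\Delta[n]$ is the union of the $n+1$ faces $\Delta[[n]\setminus\{i\}]$.

\begin{cor}\label{cor:dichotomy}
A simplicially crisp map $\alpha:\Delta[\ell]\to\Delta[n]$ either lands in $\partial\Delta[n]$ or is $\re$-connected.
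\end{cor}
\begin{proof}
By Theorem~\ref{thm:coord}, we have $\alpha(x)_i=x_{j_i}$ for indices with $j_0=0$ and $j_{n+1}=\ell+1$. Evaluating at vertices shows that $j_i\le j_{i+1}$. If $j_i=j_{i+1}$ for some $i$, then $\alpha$ lands in the boundary.

Otherwise the $j_i$ are strictly increasing. Given $y:\Delta[n]$, define $\bar x:\Delta[\ell]$ by $\bar x_a\df y_i$, where $i$ is greatest with $j_i\le a$. Then $\bar x$ lies in $\fib_\alpha(y)$, and $\bar x_a\le x_a$ for every $x$ in this fiber. The formula
\[ h(s)_a\df\bar x_a\vee(s\wedge x_a) \]
defines a map $h:\Delta[1]\to\fib_\alpha(y)$ with $h(0)=\bar x$ and $h(1)=x$. This identifies the images of $\bar x$ and $x$ in $\re\fib_\alpha(y)$, as a function of $x$. By $\re$-induction, $\re\fib_\alpha(y)$ is contractible.
\end{proof}

\subsection{Families over a Simplex}

The next proposition will play the part of the skeletal filtration of a simplicial space.

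\begin{prop}\label{prop:cell}
Let $F:\Delta[n]\to\Type$ be a simplicially crisp family of $0$-skeletal types, and let $\Gamma\df(t:\Delta[n])\to F(t)$. Suppose that the fibers of each evaluation map $\ev_t:\Gamma\to F(t)$ are sets. Then the following square is a pushout:
\[
\begin{tikzcd}
{\partial\Delta[n]\times\Gamma} \ar[r,"\ev"]\ar[d,hook] & {(t:\partial\Delta[n])\times F(t)}\ar[d,hook]\\
{\Delta[n]\times\Gamma}\ar[r,"\ev"'] & {(t:\Delta[n])\times F(t).}
\end{tikzcd}
\]
\end{prop}
\begin{proof}
Write $\partial t$ for the proposition $t\in\partial\Delta[n]$, and put $G(t,x)\df\fib_{\ev_t}(x)$. By the flattening lemma, the map out of the pushout has fiber $\partial t*G(t,x)$ over $(t,x)$. We claim that for all $t$ and $x$:
\begin{enumerate}
\item[(i)] $\partial t$ holds or $G(t,x)$ is inhabited;
\item[(ii)] for all $g,g':G(t,x)$, either $\partial t$ holds or $g=g'$.
\end{enumerate}
By Lemma~\ref{lem:test}, we may check these along simplices of the type of pairs $(t,x)$ and of the type of tuples $(t,x,g,g')$. Such a simplex consists of a simplicially crisp $\alpha:\Delta[\ell]\to\Delta[n]$, a section $s$ of $F\circ\alpha$, and, in the second case, two sections of $u\mapsto G(\alpha u,su)$. If $\alpha$ lands in the boundary, both claims hold along it. By Corollary~\ref{cor:dichotomy}, the remaining case is that $\alpha$ is $\re$-connected. Since $\Gamma$ is $0$-skeletal, we have
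\begin{align*}
\big((u:\Delta[\ell])\to G(\alpha u,su)\big)
&\simeq(\gamma:\Delta[\ell]\to\Gamma)\times\big((u:\Delta[\ell])\to\gamma(u)(\alpha u)=su\big)\\
&\simeq(\gamma:\Gamma)\times(\gamma\circ\alpha=s).
\end{align*}
The last type is contractible, because precomposition with a $\re$-connected map is an equivalence on sections of a family of $0$-skeletal types. This proves (i) and (ii).

Now fix $t$ and $x$. If $\partial t$ holds, then $\partial t*G(t,x)$ is contractible. So by (i) we may suppose given a point $g: 1\to G(t,x)$. Its fibers are the propositions $g=g'$, and each $\partial t*(g=g')$ is contractible by (ii), the join of two propositions being their disjunction. Thus $g$ is a connected map for the closed modality $\partial t*(-)$. It follows that $\partial t*G(t,x)\simeq\partial t*1\simeq1$.
\end{proof}

\section{Relating the Two Focuses}\label{sec:relating}

We now bring in the real focus. Our goal in this section is to prove the compatibilities between the two focuses that we will need later.

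\subsection{Orthogonality}

An edge in a group can be run backwards, while a nonconstant edge in $\Delta[1]$ cannot. This is enough to make $\Delta[1]$ discrete.

\begin{thm}\label{thm:interval}
The interval $\Delta[1]$ is discrete, and therefore so is every $\Delta[n]$.
\end{thm}
\begin{proof}
Since $\Delta[1]$ is a set, we must show that $\varphi(r)=\varphi(0)$ for all $\varphi:\Rb\to\Delta[1]$ and $r:\Rb$.

Suppose first that $\varphi$ is simplicially crisp. Let $\sigma:\Delta[n]\to\Rb$ be a simplex, and put
\[ \sigma'(t)\df\sigma(v_0)+\sigma(v_n)-\sigma(t). \]
Applying the inequality of Theorem~\ref{thm:coord} to $\varphi\sigma$ and to $\varphi\sigma'$ gives $\varphi\sigma(v_0)=\varphi\sigma(v_n)$. This excludes the coordinates $x_1,\dots,x_n$, and so $\varphi\sigma$ is constantly $0$ or constantly $1$. By Lemma~\ref{lem:test}, every value of $\varphi$ is $0$ or $1$. Hence $\varphi$ factors through the discrete type $[1]$, and is constant.

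For the general case, apply Lemma~\ref{lem:test} to the predicate $\varphi(r)=\varphi(0)$ on the type $(\Rb\to\Delta[1])\times\Rb$. Along a simplex $t\mapsto(\varphi_t,r_t)$, the two sides are simplicially crisp maps $\Delta[n]\to\Delta[1]$. They agree at each vertex $v_j$, because $\varphi_{v_j}$ is simplicially crisp. By Theorem~\ref{thm:coord}, they are equal.
\end{proof}

\begin{cor}\label{cor:levelwise}
A crisp type $X$ is discrete if and only if every $X_n$ is discrete.
\end{cor}
\begin{proof}
If $X$ is discrete then so is $\Delta[n]\to X$, and hence so is $X_n$ by (F2). Conversely, suppose that every $X_n$ is discrete. Since $\Delta[n]$ is discrete, the map $\flat(\Delta[n]\to\flat X)\to\flat(\Delta[n]\to X)$ is an equivalence by (F1). Applying $\sk$ and commuting it with $\flat$, we find that $(\flat X)_n\to X_n$ is a $\flat$-equivalence. Both of these types are discrete, so it is an equivalence. By (F4), so is the counit $\flat X\to X$.
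\end{proof}

We will need the other half of orthogonality only for Example~\ref{ex:cones}.

\begin{prop}\label{prop:dedekind}
The Dedekind reals $\Rb_D$ are $0$-skeletal. Consequently, continuous real cohesion and simplicial cohesion are orthogonal in the sense of \cite[Definition 5.1.3]{MR}.
\end{prop}
\begin{proof}
Let $\sigma$ be a simplex of $\Rb_D$. For rationals $a<b$, which we may assume crisp, locatedness and Lemma~\ref{lem:prime} show that $a<\sigma$ everywhere or $\sigma<b$ everywhere. If we had $\sigma(t)<\sigma(t')$, then rationals $\sigma(t)<a<b<\sigma(t')$ would contradict both alternatives. Hence $\sigma$ is constant.

Now test the predicate $\varphi(i)=\varphi(0)$ on $(\Delta[1]\to\Rb_D)\times\Delta[1]$ using Lemma~\ref{lem:test}. Along a simplex $t\mapsto(\varphi_t,i_t)$, both sides are simplices of $\Rb_D$, and so are constant. They agree at $v_0$, since $\varphi_{v_0}$ is also a simplex of $\Rb_D$. So $\Rb_D$ is $0$-skeletal, which together with Theorem~\ref{thm:interval} is orthogonality.
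\end{proof}

\subsection{Pointwise Components}

Write $\pi_0A\df\lVert\shape A\rVert_0$. The unit $A\to\pi_0A$ is surjective, since propositions are discrete. We call its fibers the \emph{components} of $A$, and write $a\approx a'$ when $a$ and $a'$ lie in the same component. Every function preserves $\approx$, and every map to a discrete set factors through $\pi_0A$. If $A$ is crisp, then $\pi_0A$ is itself discrete by (F1).

\begin{thm}\label{thm:pi0}
For crisp $X$, the unit $X\to\pi_0X$ induces equivalences $\pi_0(X_n)\simeq(\pi_0X)_n$.
\end{thm}
\begin{proof}
We regard elements of $X_\ell$ as maps $\Delta[\ell]\to X$ by the counit. For $x,x':X$, say that $x\sim x'$ if there exist $\ell:\Nb$, elements $u\approx u'$ of $X_\ell$, and $s:\Delta[\ell]$ with $u(s)=x$ and $u'(s)=x'$. We claim that for simplices $\sigma,\sigma':\Delta[n]\to X$,
\begin{equation}\label{eq:sim}
\sigma t\sim\sigma't\text{ for all }t\quad\Longleftrightarrow\quad\sigma^{\sk}\approx(\sigma')^{\sk}\text{ in }X_n.
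\end{equation}
The implication from right to left is immediate. Assuming the left side, projectivity merely gives a simplicially crisp choice of $(\ell,u,u',s)$, and of the two identifications, as a function of $t$. The type of triples $(\ell,u,u')$ with $u\approx u'$ is $0$-skeletal, so this part of the choice is constant. What remains is a simplicially crisp $\alpha:\Delta[n]\to\Delta[\ell]$ with $u\circ\alpha=\sigma$ and $u'\circ\alpha=\sigma'$. Precomposition with $\alpha$ is a function $X_\ell\to X_n$, and so preserves $\approx$. This proves \eqref{eq:sim}.

The relation $\sim$ is symmetric. By \eqref{eq:sim} and Lemma~\ref{lem:test}, applied to $X$ and to the type of triples with $x\sim x'\sim x''$, it is reflexive and transitive. Let $e:X\to Q$ be the set quotient by $\sim$. By (F4), $e_n$ is a surjection onto the set $Q_n$. By \eqref{eq:sim} and the effectivity of quotients, $e_nu=e_nu'$ if and only if $u\approx u'$. So $e_n$ induces an equivalence $\pi_0(X_n)\simeq Q_n$.

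It remains to identify $Q$ with $\pi_0X$. By Corollary~\ref{cor:levelwise}, $Q$ is discrete, so $e$ factors through the unit $\eta:X\to\pi_0X$. By the same corollary, $(\pi_0X)_\ell$ is a discrete set, so $u\approx u'$ implies $\eta\circ u=\eta\circ u'$. Hence $\eta$ respects $\sim$ and factors through $e$. Since $e$ and $\eta$ are surjections onto sets, the two factorizations are mutually inverse.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:pi0} is the $0$-truncated form of the pointwise clause of \cite[Axiom 6]{MR}. We do not claim that the untruncated clause is provable, and we will have no need of it.
\end{rmk}

\section{Gluing Along a Simplicial Type}\label{sec:gluing}

In this section, we will compare a type $M$ with a simplicial type whose simplices index patches of $M$. We first make the comparison by mapping into a type of coefficients, and then express it in terms of modalities.

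\subsection{Unions and Intersections}

Fix a type $Z$. We call $f:A\to B$ a \emph{$Z$-equivalence} if precomposition $(B\to Z)\to(A\to Z)$ is an equivalence, and we call $A$ \emph{$Z$-trivial} if $A\to1$ is a $Z$-equivalence. The $Z$-equivalences satisfy two-out-of-three. A map of spans whose three components are $Z$-equivalences induces a $Z$-equivalence of pushouts. In particular, suspension preserves $Z$-equivalences and $Z$-trivial types. Recall also that a union $A\cup B$ of subtypes is the pushout of $A\leftarrow A\cap B\to B$.

\begin{lem}\label{lem:mv}
Let $f:E\to T$ be a map and let $A_0,\dots,A_n$ be subtypes of $T$. If the restriction of $f$ over $\bigcap_{j\in S}A_j$ is a $Z$-equivalence for every nonempty $S\subseteq[n]$, then so is its restriction over $\bigcup_jA_j$.
\end{lem}
\begin{proof}
We induct on $n$, the case $n=0$ being trivial. The union is the pushout of $\bigcup_{j<n}A_j$ and $A_n$ along $\bigcup_{j<n}(A_j\cap A_n)$, and its preimage is the pushout of their preimages. The inductive hypothesis applies to both of the smaller unions.
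\end{proof}

\begin{lem}\label{lem:union}
Let $A_0,\dots,A_n$ be subtypes of a type, let $W$ be any type, and let $d:\Nb$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Sigma^d\big((\bigcup_{j\in S}A_j)*W\big)$ is $Z$-trivial for every nonempty $S\subseteq[n]$.
\item[(b)] $\Sigma^{d+|S|-1}\big((\bigcap_{j\in S}A_j)*W\big)$ is $Z$-trivial for every nonempty $S\subseteq[n]$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $T_d(A)$ for the proposition that $\Sigma^d(A*W)$ is $Z$-trivial. The operation $\Sigma^d(-*W)$ preserves pushouts. So if $T_d(A)$ and $T_d(B)$ hold, collapsing the two outer terms of the pushout gives a $Z$-equivalence $\Sigma^d((A\cup B)*W)\to\Sigma^{d+1}((A\cap B)*W)$. Under these two assumptions, therefore,
\begin{equation}\label{eq:two}
T_d(A\cup B)\quad\Longleftrightarrow\quad T_{d+1}(A\cap B).
\end{equation}
We induct on $n$, for all $d$ at once. For $n=0$ the two conditions coincide. For $n>0$, sort the subsets $S$ according to whether they omit $n$, equal $\{n\}$, or properly contain $\{n\}$. Then (b) is the conjunction of three statements: (b) for $(A_j)_{j<n}$ and $d$; the proposition $T_d(A_n)$; and (b) for $(A_j\cap A_n)_{j<n}$ and $d+1$. By \eqref{eq:two}, condition (a) is equivalent to the same conjunction with (a) in place of (b). The inductive hypothesis finishes the proof.
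\end{proof}

\subsection{Presentations}

\begin{defn}
Let $M$ be a simplicially crisp $0$-skeletal type. A \emph{presentation} of $M$ is a simplicially crisp span
\[ K\xleftarrow{\ q\ }X\xrightarrow{\ p\ }M \]
such that $p$ is $\re$-connected and the fibers $C(z,m)$ of $(q,p):X\to K\times M$ are $0$-skeletal sets. The \emph{patch} over $u:K_n$ is $\fib_{q_n}(u)$. The presentation is \emph{discrete} if the span is crisp and $K$ is discrete.
\end{defn}

Fix a presentation. For a simplex $\sigma:\Delta[n]\to K$, we write
\[ \Gamma_\sigma\df(t:\Delta[n])\to\fib_q(\sigma t),\qquad E_\sigma\df(t:\Delta[n])\times\fib_q(\sigma t). \]
The types $\fib_q(z)\simeq(m:M)\times C(z,m)$ are $0$-skeletal. So $\Gamma_\sigma$ is $0$-skeletal, and by (F4) it is the patch over $\sigma^{\sk}$.

\begin{prop}\label{prop:local}
Let $Z$ be a $0$-skeletal type. If $\Sigma^n\Gamma_\sigma$ is $Z$-trivial for every $n$ and every simplex $\sigma:\Delta[n]\to K$, then every $E_\sigma$ is $Z$-trivial.
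\end{prop}
\begin{proof}
Every $\re$-connected map is a $Z$-equivalence, so simplices and nonempty faces are $Z$-trivial. We argue by strong induction on $n$. Since $M$ is $0$-skeletal,
\[ \Gamma_\sigma\simeq(m:M)\times\big((t:\Delta[n])\to C(\sigma t,m)\big). \]
Under this equivalence, $\ev_t$ is the total map of a family of maps between sets, so its fibers are sets. By Proposition~\ref{prop:cell}, $E_\sigma$ is the pushout of the top row of the following diagram. Here $\partial E_\sigma$ is the part of $E_\sigma$ over the boundary, and the outer vertical maps are projections.
\[
\begin{tikzcd}
{\partial E_\sigma}\ar[d] & {\partial\Delta[n]\times\Gamma_\sigma}\ar[l]\ar[r]\ar[d,equal] & {\Delta[n]\times\Gamma_\sigma}\ar[d]\\
{\partial\Delta[n]} & {\partial\Delta[n]\times\Gamma_\sigma}\ar[l]\ar[r] & {\Gamma_\sigma}
\end{tikzcd}
\]
The right vertical map is $\re$-connected. As for the left one, the part of $E_\sigma$ over a proper nonempty face is $E_\tau$ for a simplex $\tau$ of lower dimension. So $E_\sigma\to\Delta[n]$ restricts to a $Z$-equivalence over each such face by the inductive hypothesis, and it trivially does so over the empty face. By Lemma~\ref{lem:mv}, the left vertical map is a $Z$-equivalence. Taking pushouts, we obtain a $Z$-equivalence
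\[ E_\sigma\to\partial\Delta[n]*\Gamma_\sigma. \]

Now apply Lemma~\ref{lem:union} with $A_j\df\Delta[[n]\setminus\{j\}]$, $W\df\Gamma_\sigma$ and $d\df0$. For $S\neq[n]$, the intersection $\Delta[[n]\setminus S]$ is $\re$-connected. Its join with $W$ therefore maps by a $Z$-equivalence to $1*W\simeq1$, and so this join and its suspensions are $Z$-trivial. For $S=[n]$ the intersection is empty, and $\Sigma^n(\emptyset*W)\simeq\Sigma^n\Gamma_\sigma$ is $Z$-trivial by hypothesis. Thus (b) holds. By (a), $\partial\Delta[n]*\Gamma_\sigma$ is $Z$-trivial, and hence so is $E_\sigma$.
\end{proof}

We can now pass from single simplices to the whole of $K$.

\begin{prop}\label{prop:global}
Let $P:\re K\to\Type$ be a simplicially crisp family of $0$-skeletal types. Suppose that $\Sigma^n\fib_{q_n}(u)$ is $P(w)$-trivial for all $n$, all $u:K_n$, and all $w:\re K$. Then precomposition
\[ \big((w:\re K)\to P(w)\big)\longrightarrow\big((x:X)\to P(\eta_{\re}(qx))\big) \]
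is an equivalence.
\end{prop}
\begin{proof}
Write $\eta$ for $\eta_{\re}$. Precomposition with $\eta$ is an equivalence on sections of $P$. So it suffices to show that the inclusion of constants $P(\eta z)\to(\fib_q(z)\to P(\eta z))$ is an equivalence for every $z:K$. By Lemma~\ref{lem:test}(2), we may check this on sections along a simplex $\sigma$, where it becomes the precomposition map
\[ \big((t:\Delta[n])\to P(\eta\sigma t)\big)\longrightarrow\big(((t,x):E_\sigma)\to P(\eta\sigma t)\big). \]
The map $\eta\sigma:\Delta[n]\to\re K$ is equal to the constant map at some $w$. After transporting along this equality, we must show that $E_\sigma\to\Delta[n]$ is a $P(w)$-equivalence. Its domain is $P(w)$-trivial by Proposition~\ref{prop:local}, and its codomain is $P(w)$-trivial by (F3).
\end{proof}

\subsection{The Comparison Map}

Suppose now that the presentation is discrete. Then $\re K$ is bare by (F2). Since $p$ is $\re$-connected, precomposition with $\eta_{\shape}\circ p:X\to\shape M$ is an equivalence on sections of any family of bare types. So there is a unique \emph{comparison map}
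\[ \nu:\shape M\to\re K\qquad\text{equipped with an identification}\qquad\nu\circ\eta_{\shape}\circ p=\eta_{\re}\circ q. \]
It is a crisp map between bare types. We will measure how close it is to an equivalence by modalities of the following kind.

\begin{defn}
A crisp modality $\md$ is \emph{admissible} if $\md A$ is bare for every crisp bare type $A$.
\end{defn}

\begin{lem}\label{lem:admissible}
The identity modality, the truncations, and the nullification at any crisp bare type $B$ are admissible.
\end{lem}
\begin{proof}
The first case is trivial and the second is part of (F1). Let $\md$ be nullification at $B$, and let $A$ be crisp and bare. The inclusion of constants $\flat\md A\to(B\to\flat\md A)$ is a crisp map of discrete types. By (F1), $\flat$ carries it to a map equivalent to $\flat\md A\to\flat(B\to\md A)$, which is an equivalence. So $\flat\md A$ is $B$-null, and $A\simeq\flat A\to\flat\md A$ extends to a map $\md A\to\flat\md A$. By the universal property of $\md A$, this map is a section of the counit. Thus $\md A$ is a retract of a discrete type. The same argument with $\sk$ shows that it is $0$-skeletal.
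\end{proof}

\begin{lem}\label{lem:translate}
Let $\md$ be admissible and let $A$ be crisp and $0$-skeletal. Then $\Sigma^n\shape A$ is $\md$-connected if and only if $\Sigma^nA$ is $Z$-trivial for every bare $\md$-modal type $Z$.
\end{lem}
\begin{proof}
The type $B\df\Sigma^n\shape A$ is crisp and bare by (F1) and (F2), and $\Sigma^nA\to B$ is a $Z$-equivalence for every discrete $Z$. If $B$ is $\md$-connected, then it is $Z$-trivial for every $\md$-modal $Z$. Conversely, taking $Z\df\md B$ shows that the unit $B\to\md B$ is constant, so that $\md B$ is contractible.
\end{proof}

\begin{thm}\label{thm:comparison}
Let $K\xleftarrow{q}X\xrightarrow{p}M$ be a discrete presentation and let $\md$ be admissible. If $\Sigma^n\shape\fib_{q_n}(u)$ is $\md$-connected for all $n$ and all $u:K_n$, then $\nu:\shape M\to\re K$ is $\md$-connected.
\end{thm}
\begin{proof}
Put $P(w)\df\md\fib_\nu(w)$. Every $P(w)$ is bare: since $\re K$ is bare we may assume that $w$ is crisp, and then $\fib_\nu(w)$ is a crisp bare type. Likewise, $K_n$ is bare by Corollary~\ref{cor:levelwise}, so we may assume that $u:K_n$ is crisp and apply Lemma~\ref{lem:translate} to its patch. This verifies the hypothesis of Proposition~\ref{prop:global}. Consider the precomposition maps
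\[ \big((w:\re K)\to P(w)\big)\to\big((y:\shape M)\to P(\nu y)\big)\to\big((x:X)\to P(\nu(\eta_{\shape}(px)))\big). \]
The second is an equivalence because $P$ is a family of bare types. The composite is an equivalence by Proposition~\ref{prop:global} and the identification which defines $\nu$. So the first map is an equivalence.

There is therefore a section $s$ of $P$ with $s(\nu y)=\eta_{\md}(y,\mathsf{refl})$ for all $y$. By path induction, $s(w)=\eta_{\md}(e)$ for all $w$ and all $e:\fib_\nu(w)$. By $\md$-induction, $P(w)$ is contractible with center $s(w)$.
\end{proof}

\section{Nerve Theorems}\label{sec:nerves}

It remains to produce presentations. We will do this first for covers by subtypes, where we can also prove a converse, and then for atlases.

\subsection{Covers}

\begin{defn}[{\cite[\S 6.1]{MR}}]
A \emph{cover} of a $0$-skeletal type $M$ is a family $U:I\to(M\to\Prop)$, indexed by a bare set $I$, such that every $m:M$ lies in some $U_i$. Its \v{C}ech complex is
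\[ \Cech(U)\df(m:M)\times\csk\big((i:I)\times(m\in U_i)\big), \]
and its \emph{nerve} $\Nv(U)$ is the image of the projection $\pi:\Cech(U)\to\csk I$.
\end{defn}

For $k:I^{[n]}$, we write $U_k^\cap$ and $U_k^\cup$ for the intersection and the union of $U_{k(0)},\dots,U_{k(n)}$. For a subset $J\subseteq I$, we write $U|_J$ for the restricted family, regarded as a cover of $M_J\df\bigcup_{j\in J}U_j$.

\begin{lem}\label{lem:cover}
For a simplicially crisp cover $U$, the span $\Nv(U)\leftarrow\Cech(U)\to M$ is a presentation. The nerve is a set, with
\[ \Nv(U)_n\simeq\{k:I^{[n]}\mid U^\cap_k\text{ is inhabited}\}, \]
and the patch over $k$ is $U_k^\cap$. If $U$ is crisp, then the presentation is discrete.
\end{lem}
\begin{proof}
Each fiber of $\Cech(U)\to M$ is $\csk$ of an inhabited type, and so is $\re$-connected by (F5). Being lex, $\csk$ preserves sets and preserves the embeddings $(i:I)\times(m\in U_i)\to I$. So $\Nv(U)$ is a set, and the fibers of $\Cech(U)\to\Nv(U)\times M$ are propositions. Thus the span is a presentation.

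By (F5), restriction to vertices identifies $\pi_n$ with the projection $(k:I^{[n]})\times U^\cap_k\to I^{[n]}$. By (F4), $\Nv(U)_n$ is the image of this map, which gives the descriptions of the simplices and of the patches. Finally, each $\Nv(U)_n$ is a subtype of a discrete type, so for crisp $U$ the nerve is discrete by Corollary~\ref{cor:levelwise}.
\end{proof}

We are now in a position to prove our main result.

\begin{thm}\label{thm:main}
Assume only Axioms~\ref{ax:simp} and~\ref{ax:real}. Let $U$ be a crisp cover of a $0$-skeletal type $M$, and let $\md$ be an admissible modality. The following are equivalent:
\begin{enumerate}
\item $\shape U^\cup_k$ is $\md$-connected for all $n$ and all $k:I^{[n]}$ with $U^\cap_k$ inhabited.
\item $\Sigma^n\shape U^\cap_k$ is $\md$-connected for all $n$ and all $k:I^{[n]}$ with $U^\cap_k$ inhabited.
\item For every crisp subset $J\subseteq I$, the comparison map $\shape M_J\to\re\Nv(U|_J)$ is $\md$-connected.
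\end{enumerate}
In particular, if $\shape U_k^\cup$ is contractible whenever $U_k^\cap$ is inhabited, then $\shape M\simeq\re\Nv(U)$.
\end{thm}
\begin{proof}
Since $I^{[n]}$ is bare, we may assume that $k$ is crisp whenever we prove (1) or (2). The types $U_k^\cup$ and $U_k^\cap$ are then crisp and $0$-skeletal.

We first show that (1) and (2) are equivalent. By Lemma~\ref{lem:translate}, they say respectively that the types $U^\cup_k$, and the types $\Sigma^nU^\cap_k$, are $Z$-trivial for every bare $\md$-modal $Z$. If $k$ has an inhabited intersection, then so does every nonempty subtuple of $k$. So the equivalence follows from Lemma~\ref{lem:union} with $A_j\df U_{k(j)}$, $W\df\emptyset$ and $d\df0$.

Next, assume (2), and let $J\subseteq I$ be crisp. Then $U|_J$ is a crisp cover of $M_J$, and its intersections are among those of $U$. So (3) follows from Lemma~\ref{lem:cover} and Theorem~\ref{thm:comparison}.

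Finally, assume (3), and let $k$ be crisp with $U_k^\cap$ inhabited. Take $J$ to be the image of $k$, so that $M_J=U^\cup_k$. Every tuple in $J$ has an inhabited intersection. By Lemma~\ref{lem:cover} and (F4), the inclusion $\Nv(U|_J)\to\csk J$ is therefore an equivalence, and so $\re\Nv(U|_J)$ is contractible by (F5). Condition (3) for $J$ now says that $\shape U^\cup_k$ is $\md$-connected.

The last assertion is the case of the identity modality and $J = I$.
\end{proof}

\begin{cor}\label{cor:bjorner}
Let $U$ be a crisp cover of $M$, with comparison map $\nu:\shape M\to\re\Nv(U)$.
\begin{enumerate}
\item If $U$ is good, then $\nu$ is an equivalence.
\item Let $d\ge0$. If $\shape U_k^\cap$ is $(d-n)$-connected for all $n\le d$ and all $k:I^{[n]}$ with $U^\cap_k$ inhabited, then $\nu$ has $d$-connected fibers. It therefore induces isomorphisms on homotopy groups up to degree $d$, and surjections in degree $d+1$.
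\end{enumerate}
\end{cor}
\begin{proof}
We check condition (2) of Theorem~\ref{thm:main}, for the identity and for $d$-truncation respectively. Suspension preserves contractibility, and it raises connectivity by one \cite[Theorem 8.2.1]{HoTT}. For $n>d$, it is enough that $\shape U_k^\cap$ is inhabited, that is, $(-1)$-connected.
\end{proof}

\begin{rmk}
The first part of this corollary is \cite[Theorem 6.1.5]{MR} without Axiom 6 of that paper. The statement there mentions only simplicial crispness, but its proof exchanges $\re$ with $\shape$, and \cite[Lemma 5.1.2]{MR} provides this exchange for types which are crisp for both focuses. For a good cover which is only simplicially crisp, our argument still gives $LM\simeq L\Nv(U)$, where $L$ nullifies both $\Rb$ and $\Delta[1]$. Indeed, $L$ inverts the $\re$-connected map $p$, and it inverts $q$ by Proposition~\ref{prop:global} applied to the constant families at $L\Cech(U)$ and at $L\Nv(U)$.
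\end{rmk}

\begin{ex}\label{ex:cones}
Let $\Rb$ be the Dedekind reals, and let $A$ be a crisp, bare, inhabited type. Put $T\df\{(x,y):\Rb^2\mid x=1\vee y=1\}$ and
\[ M\df((x,y):T)\times\big((x=0\vee y=0)*A\big). \]
Let $U_0$ and $U_1$ be the subtypes of $M$ on which $x=1$ and $y=1$ respectively. Their union is $M$ and their intersection is $A$. Each is a cone, namely the pushout of $1\leftarrow A\to\Rb\times A$ where the second map is $a\mapsto(0,a)$, and so each has contractible shape. By Proposition~\ref{prop:dedekind} and (F1), $M$ is $0$-skeletal and $\shape M\simeq\Sigma A$. The nerve is $\csk[1]$, so $\nu$ is the map $\Sigma A\to1$.

Take $A$ to be a finite cell complex which is not contractible but whose suspension is. Buchholtz, de Jong and Rijke \cite{BJR} prove in homotopy type theory that Hatcher's two-dimensional complex has these properties. Then the cover satisfies the conditions of Theorem~\ref{thm:main} for the identity modality, but it is not good.

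Take instead the higher inductive sphere $A\df S^d$. Then the hypothesis of Corollary~\ref{cor:bjorner}(2) holds, and the fiber $S^{d+1}$ of $\nu$ is not $(d+1)$-connected. So that estimate cannot be improved.
\end{ex}

\subsection{Atlases}

We now drop the requirement that the pieces be subtypes of $M$.

\begin{defn}
An \emph{atlas} is a crisp surjection $c:V\to M$ between $0$-skeletal types whose fibers are sets. It is \emph{separated} if the diagonal is a union of components of $V^{(1)}$: that is, if $(m,a,b)\approx(m',a',a')$ implies $a=b$. The \emph{nerve} of an atlas is the discrete set
\[ \widehat{\Nv}(c)\df\pi_0\Cech(c). \]
\end{defn}

By Theorem~\ref{thm:pi0} and (F5), we have $\widehat{\Nv}(c)_n\simeq\pi_0(V^{(n)})$.

\begin{ex}\label{ex:atlases}
The following atlases are separated.
\begin{enumerate}
\item The map $(i:I)\times U_i\to M$ of a crisp cover. Indeed, the map from $V^{(1)}$ to the discrete set $I\times I$ is constant on components. An $n$-simplex of the nerve is a tuple $k$ together with a component of $U_k^\cap$, so this is the simplicial form of the multinerve.
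\item Any atlas whose fibers have decidable equality. Here the diagonal is classified by a map from $V^{(1)}$ to the discrete set $[1]$.
\item The base point $1\to\B G$, for a crisp group $G$ whose underlying set is bare. The type $\B G$ is bare by \cite[Theorem 5.9]{My}, and the components of $V^{(n)}\simeq G^n$ are its points. Every inhabited subtype of $\B G$ is all of $\B G$, so there is no good cover unless $G$ is trivial.
\end{enumerate}
\end{ex}

\begin{thm}\label{thm:atlas}
Let $c:V\to M$ be a separated atlas. Then $\widehat{\Nv}(c)\leftarrow\Cech(c)\to M$ is a discrete presentation whose patches are the components of the fiber powers $V^{(n)}$. Consequently, if $\md$ is admissible and $\Sigma^n\shape W$ is $\md$-connected for every $n$ and every component $W$ of $V^{(n)}$, then
\[ \nu:\shape M\to\re\widehat{\Nv}(c) \]
is $\md$-connected.
\end{thm}
\begin{proof}
Since $c$ is surjective, $\Cech(c)\to M$ is $\re$-connected by (F5). Let $q:\Cech(c)\to\widehat{\Nv}(c)$ be the unit. By Theorem~\ref{thm:pi0}, the fibers of $q_n$ are the components of $\Cech(c)_n\simeq V^{(n)}$. The types
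\[ C(z,m)\simeq\{y:\csk\fib_c(m)\mid q(m,y)=z\} \]
are sets because $\csk$ is lex. It remains to show that they are $0$-skeletal.

Let $\gamma:\Delta[1]\to C(z,m)$. We must show that $\gamma(t)=\gamma(0)$ for all $t$, and these are equations in the $\csk$-modal set $\csk\fib_c(m)$. We may therefore assume that $z$, $m$ and $\gamma$ are simplicially crisp, and we need only treat $t=1$. The two $1$-simplices $t\mapsto(m,\gamma t)$ and $t\mapsto(m,\gamma0)$ of $\Cech(c)$ are both sent by $q$ to the constant simplex at $z$. By Theorem~\ref{thm:pi0}, they lie in the same component of $\Cech(c)_1\simeq V^{(1)}$. The second lies on the diagonal. Since the atlas is separated, so does the first, which says that $\gamma(1)=\gamma(0)$.

The span is thus a discrete presentation, and the last assertion is Theorem~\ref{thm:comparison}.
\end{proof}

\begin{cor}\label{cor:atlas}
Let $c:V\to M$ be a separated atlas.
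\begin{enumerate}
\item If every $\shape V^{(n)}$ is a set, then $\shape M\simeq\re\widehat{\Nv}(c)$.
\item Let $d\ge0$. If for each $n\le d$ every component of $V^{(n)}$ has $(d-n)$-connected shape, then $\nu$ has $d$-connected fibers.
\end{enumerate}
\end{cor}
\begin{proof}
In the first case, the components of $V^{(n)}$ are the fibers of its $\shape$-unit, and so they have contractible shape. We may then apply Theorem~\ref{thm:atlas} with the identity modality. In the second case, since components are inhabited, the argument of Corollary~\ref{cor:bjorner} shows that every $\Sigma^n\shape W$ is $d$-connected. We apply Theorem~\ref{thm:atlas} with $d$-truncation.
\end{proof}

\end{document}
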